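\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dm}{\,\mathrm{d}\mu}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Chern--Yamabe flow]{Global existence and infinite-time collapse\\ for the Chern--Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern scalar curvature - logarithmic diffusion - global existence - infinite-time blowup - comparison}
\subjclass{53E30 - 53C55 - 35K67 - 35B40 - 35B44}

\begin{abstract}
The Chern--Yamabe flow of Calamai and Zou is shown to exist for all times on every compact Hermitian manifold of complex dimension $n\ge2$, as they conjectured. It converges for all initial metrics if and only if the Gauduchon degree $\lambda$ is non-positive. When $\lambda>0$, the flow is smoothly bounded exactly when its volume is bounded. Moreover, every conformal class with $\lambda>0$ contains an open set of initial metrics, dense in $L^p$ for all $p<n$, for which the conformal factor blows up in infinite time at a single point. It grows like $e^{\lambda t}$ on an ellipsoid of size $e^{-\lambda t/2n}$ and decays doubly exponentially away from that point.
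\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

We investigate the long-time behavior of the Chern--Yamabe flow
\begin{equation}\label{flow}
\partial_t\omega=\big(\lambda-S(\omega)\big)\,\omega
\end{equation}
on a compact connected complex manifold $X$ of complex dimension $n\ge2$. Here $\omega$ is a Hermitian metric and $S(\omega)=\tr_\omega(i\bar\partial\partial\log\omega^n)$ is its Chern scalar curvature. The flow preserves the conformal class, which contains a unique Gauduchon metric $\eta$ of volume one \cite{Gau}. Denoting the volume measure of $\eta$ by $\mu$ and setting $S_\eta=S(\eta)$, the constant $\lambda=\int_XS_\eta\dm$ is the Gauduchon degree of the class.

The operator $L=n\tr_\eta(i\partial\bar\partial\,\cdot)$ is elliptic, and the Gauduchon condition says that $\int_XLf\dm=0$ for all smooth $f$. Since $uS(u\eta)=S_\eta-L\log u$, writing $\omega=u\eta$ turns \eqref{flow} into the logarithmic diffusion equation
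\begin{equation}\label{cp}
\partial_tu=L\log u-S_\eta+\lambda u\quad\text{in }(0,\infty)\times X\,,\qquad u(0)=u^{in}\,.
\end{equation}
The initial condition is taken in
\[
\mathcal U=\Big\{u\in C^\infty(X)\ :\ u>0\,,\ \int_Xu\dm=1\Big\}\,,
\]
a set which is invariant under \eqref{cp}.

Stationary solutions of \eqref{cp} are metrics of constant Chern scalar curvature. Finding one in a given conformal class is the Chern--Yamabe problem of Angella, Calamai and Spotti \cite{ACS}, who solved it for $\lambda\le0$. For $\lambda>0$ it may have no solution, as a recent example on a Hopf surface shows \cite{CE}. Several flows have been used to study the problem. A semilinear one was proposed in \cite{ACS}, and it converges when $\lambda<0$ \cite{LM}; see also \cite{Ho,Yu} for prescribed curvature in negative degree. The fourth order conformal Chern--Calabi flow can become singular in finite time \cite{CMS}.

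The flow \eqref{flow} was introduced by Calamai and Zou \cite{CZ}. They bounded $S$ from below, bounded $|\log u|$ on finite time intervals, and proved that the flow exists as long as $S$ stays bounded above. They conjectured that such an upper bound holds on every finite time interval \cite[Section~2.2]{CZ}. When $\eta$ is balanced, they also found a Lyapunov functional and showed that it is unbounded below if $\lambda>0$. To our knowledge, the conjecture has remained open, and the behavior of large solutions in positive degree has not been described. For $n=1$, \eqref{flow} is the normalized Ricci flow on a surface, which always converges \cite{Ham,Chow}.

\medskip

Our purpose is to settle the conjecture and to show that, for $n\ge2$ and $\lambda>0$, singularities do form, but only in infinite time. We write $\|\cdot\|_p$ for the norm of $L^p(X,\mu)$, $S$ for $S(\omega(t))$, and
\[
V(t)=\int_Xu(t)^n\dm
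\]
for the volume of $\omega(t)$. The first result is the following.

\begin{theorem}\label{TH1}
For every $u^{in}\in\mathcal U$, problem \eqref{cp} has a unique smooth positive solution on $[0,\infty)\times X$. In particular, $S$ is bounded on bounded time intervals. If $\lambda\le0$, then $u(t)$ converges exponentially fast in every $C^k(X)$ to the unique stationary solution in $\mathcal U$.
\end{theorem}

The proof is short: what has to be added to the $C^0$ estimate of \cite{CZ} is the Krylov--Safonov theorem. The rest of the paper deals with $\lambda>0$. There, the volume is the only quantity that needs to be controlled.

\begin{theorem}\label{TH2}
Let $\lambda>0$ and $u^{in}\in\mathcal U$. There is $C>0$ such that
\begin{equation}\label{growth}
\|u(t)\|_\infty\le Ce^{\lambda t}\quad\text{and}\quad\log\|u(t)\|_\infty\le C\sup_{s\in[0,t]}V(s)\,,\qquad t\ge0\,.
\end{equation}
If $V$ is bounded on $[0,\infty)$, then $\log u(t)$ is bounded in every $C^k(X)$. If moreover $\eta$ is balanced, then $\omega(t)$ converges smoothly to a metric of constant Chern scalar curvature along a sequence of times.
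\end{theorem}

We say that a solution \emph{collapses on an ellipsoid} if there are a point $x_*\in X$, local coordinates centered at $x_*$, a solid ellipsoid $E\subset\R^{2n}$ centered at the origin, and constants $\alpha,\beta>0$ such that, as $t\to\infty$,
\begin{subequations}\label{col}
\begin{align}
&u(t,x_*)\sim\alpha e^{\lambda t}\,,\label{col1}\\
&\big\|u(t)-\alpha e^{\lambda t}\one_{E_t}\big\|_1\longrightarrow0\,,\quad\text{where }E_t=e^{-\lambda t/2n}E\,,\label{col2}\\
&V(t)\sim\big(\alpha e^{\lambda t}\big)^{n-1}\,,\label{col3}\\
&\log u(t,x)\sim-\beta e^{(1-1/n)\lambda t}\quad\text{locally uniformly in }X\setminus\{x_*\}\,.\label{col4}
\end{align}
\end{subequations}
Let $\mathcal C$ be the interior in $\mathcal U$, for the $C^3$ topology, of the set of initial conditions with this property. Our main result is that $\mathcal C$ is always large.

\begin{theorem}\label{TH3}
Let $\lambda>0$.
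\begin{itemize}
\item[(a)] The open set $\mathcal C$ is dense in $\mathcal U$ for the $L^p$ norm, for every $p\in[1,n)$.
\item[(b)] Let $\bar u\in\mathcal U$, and let $\phi\in C^\infty(X)$ attain its maximum at a single point, where its Hessian is non-degenerate. Then $e^{A\phi}\bar u/\|e^{A\phi}\bar u\|_1\in\mathcal C$ for all sufficiently large $A$.
\end{itemize}
\end{theorem}

Together, Theorems~\ref{TH1} and~\ref{TH3} give a sharp criterion.

\begin{corollary}
In a given conformal class, the flow \eqref{cp} converges for all $u^{in}\in\mathcal U$ if and only if $\lambda\le0$.
\end{corollary}

\begin{remark}
A few comments are in order.
\begin{itemize}
\item Theorem~\ref{TH3} needs no symmetry and no variational structure. It also applies to classes in which the Chern--Yamabe problem is solvable, such as that of the Fubini--Study metric on $\mathbb{CP}^n$.
\item By \eqref{growth} and the inequality $V\le\|u\|_\infty^{n-1}$, the rates in \eqref{col1} and \eqref{col3} are the largest possible. Since $S=\lambda-\partial_t\log u$, \eqref{col4} shows that the curvature bound of Theorem~\ref{TH1} cannot be uniform in time.
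\item In general, Theorem~\ref{TH3}(a) is false for $p=n$; see Proposition~\ref{small}.
\item We do not claim that every unbounded solution behaves as in \eqref{col}.
\end{itemize}
\end{remark}

Let us describe the method. Inverting $L$ in \eqref{cp}, as was done in \cite{CZ}, gives an equation for the Green potential $v$ of $u$ in which the nonlocal term has a sign. Hence
\[
\partial_tv+\log u\le\lambda v+C\,.
\]
Pointwise inequalities of this kind were used for chemotaxis models with signal-dependent motility in \cite{FJ,JL}. Here the inequality bounds $\log u$ by $v$, while $v$ is bounded by the volume and a power of $\log\|u\|_\infty$ less than one. This gives Theorem~\ref{TH2}.

For Theorem~\ref{TH3}, a change of time turns \eqref{cp} into an equation whose mass vanishes at a finite time $T$. We prove that the rescaled solution nevertheless stays of order one near a non-degenerate minimum of its potential. At time $T-\delta$, this holds on a ball of radius about $\delta^{2/5}$. That radius is much larger than the diffusion length $\delta^{1/2}$, so parabolic estimates show that the Hessian of the potential hardly changes, and the minimum stays non-degenerate. In the other direction, a non-degenerate minimum can be touched from below by barriers of Newtonian type. Their mass is small enough because the real dimension is at least four. An estimate of Tian--Zhang type \cite{TZ} converts these barriers into a lower bound for the solution, and the two arguments close by induction over scales. The profile is then identified through an obstacle problem.

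Links between flows of Monge--Amp\`ere type and obstacle problems appear in \cite{BL}, and ellipsoids arise from obstacle problems in Hele-Shaw flow \cite{DF}. For logarithmic diffusion in Euclidean space, other extinction profiles have been found: cigars in the plane \cite{DS} and Barenblatt profiles in higher dimensions \cite{HK}.

Section~\ref{sec2} collects the linear tools. Theorems~\ref{TH1} and~\ref{TH2} are proved in Section~\ref{sec3}, and Theorem~\ref{TH3} in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

We set $N=2n\ge4$ and denote the distance of $\eta$ by $d$. In local real coordinates, $L=g^{ij}\partial_{ij}+b^i\partial_i$, and we write $|\nabla f|^2=g^{ij}\partial_if\partial_jf$. Integrating $L(\Phi(f))$ over $X$ gives
\begin{equation}\label{ibp}
\int_X\Phi'(f)Lf\dm=-\int_X\Phi''(f)|\nabla f|^2\dm\,.
\end{equation}
Everything in this section remains true if $L$ is replaced by a positive multiple of itself.

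Let $p_s(x,y)$ be the heat kernel of $L$ with respect to $\mu$. It obeys Gaussian upper bounds for $s\le1$ and tends to $1$ exponentially fast as $s\to\infty$. For a large constant $c$, the Green function $G=c+\int_0^\infty(p_s-1)\,\mathrm ds$ therefore satisfies
\begin{equation}\label{green}
0\le G(x,y)\le C\,d(x,y)^{2-N}\,.
\end{equation}
The operator $\G f=\int_XG(\cdot,y)f(y)\dm(y)$ maps constants to constants, and
\begin{equation}\label{inv}
-L\G f=\G(-Lf)=f-\int_Xf\dm\,.
\end{equation}
Splitting the integral at $d(x,y)=\rho$, we deduce from \eqref{green} and H\"older's inequality that
\begin{align}
\|\G f\|_\infty&\le C\|f\|_1^{1/n}\|f\|_\infty^{1-1/n}\,,\label{G1}\\
\|\G f\|_\infty&\le C\rho^2\|f\|_\infty+C|\log\rho|^{1-1/n}\|f\|_n\,,\qquad\rho\in(0,1/2]\,.\label{G2}
\end{align}
The second bound is of Brezis--Gallouet type \cite{BG}. We also fix $\kappa=-\G S_\eta$, so that $L\kappa=S_\eta-\lambda$.

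The next lemma is our only regularity tool.

\begin{lemma}\label{reg}
Let $h$ be a smooth solution on $[0,s_0]\times B(0,4)\subset\R\times\R^N$ of
\[
\partial_sh=e^{-h}\big(g^{ij}\partial_{ij}h+b^i\partial_ih+f\big)+\nu\,,
\]
where $g,b,f$ do not depend on $s$ and $\nu\in\R$. Assume that $g\ge\Lambda^{-1}I$ and that $|\nu|$, $\sup|h|$, $\|h(0)\|_{C^3}$ and the $C^1$ norms of $g,b,f$ are at most $\Lambda$. Then $|Dh|+|D^2h|\le C(N,\Lambda)$ on $[0,s_0]\times B(0,2)$. Higher derivatives are bounded in terms of higher norms of $g,b,f,h(0)$. None of these bounds depends on $s_0$.
\end{lemma}

\begin{proof}
The function $h-h(0)$, extended by zero for $s<0$, is a bounded strong solution of a uniformly parabolic linear equation with bounded coefficients and bounded right-hand side. The Krylov--Safonov theorem \cite{KS}, applied on cylinders of unit size, bounds a H\"older norm of $h$ on $[0,s_0]\times B(0,3)$. The coefficient $e^{-h}$ is thus H\"older continuous. The local Schauder estimates, in the interior and up to $s=0$ \cite[Chapter~IV]{Lie}, give the bound on $Dh$ and $D^2h$. Differentiating the equation gives the other bounds.
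\end{proof}

A \emph{normalized chart} at $p\in X$ identifies a neighborhood of $p$ with a ball $B(0,d_0)\subset\R^N$, and $p$ with $0$, in such a way that $g^{ij}(0)=\delta^{ij}$, $\frac{19}{20}I\le g\le\frac{21}{20}I$ and $|b|\le1/(4d_0)$. Any chart becomes normalized after an affine change of variables and a restriction. We denote the fundamental solution of $-\Delta$ in $\R^N$ by $\mathcal N$.

\begin{lemma}\label{resc}
Fix a normalized chart at $p$. Let $(F_\ell)$ be functions on $X$ such that, as $\ell\to0$,
\begin{equation}\label{tail}
|F_\ell|\le C\big(1+d(\cdot,p)/\ell\big)^{-N-1}+o(\ell^2)\quad\text{uniformly on }X\,,
\end{equation}
and $F_\ell(\ell y)\to F(y)$ in $L^1_{\rm loc}(\R^N)$. Then
\begin{equation}\label{decay}
\ell^{-2}|\G F_\ell|\le C\big(1+d(\cdot,p)/\ell\big)^{2-N}+o(1)\,,
\end{equation}
and $\ell^{-2}(\G F_\ell)(\ell y)\to(\mathcal N*F)(y)$ locally uniformly. If $F_\ell(\ell y)$ converges in $C^1_{\rm loc}$, the last convergence holds in $C^2_{\rm loc}$.
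\end{lemma}

\begin{proof}
The bound \eqref{decay} follows from \eqref{green} and \eqref{tail}. By \eqref{inv}, $W_\ell(y)=\ell^{-2}(\G F_\ell)(\ell y)$ solves
\[
-g^{ij}(\ell y)\partial_{ij}W_\ell-\ell b^i(\ell y)\partial_iW_\ell=F_\ell(\ell y)-\int_XF_\ell\dm\,,
\]
and the last integral tends to zero. By interior $W^{2,q}$ estimates, $(W_\ell)$ is precompact in $C^1_{\rm loc}$. Under the stronger assumption, Schauder estimates make it precompact in $C^2_{\rm loc}$. Any limit solves $-\Delta W=F$ and vanishes at infinity by \eqref{decay}. It therefore equals $\mathcal N*F$.
\end{proof}

We now introduce the barriers. In a normalized chart, fix $\zeta\in C_c^\infty(B(0,d_0))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,d_0/2)$. For $|z|\le d_0/4$ and $\rho>0$, set
\[
H_{z,\rho}(x)=-\frac{\rho^3\zeta(x)}{\sqrt{\rho^2+|x-z|^2}}\,,
\]
extended by zero to $X$.

\begin{lemma}\label{bar}
There is $C>0$, independent of $z$ and $\rho$, such that:
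\begin{itemize}
\item[(i)] $-\rho^2\le H_{z,\rho}\le0$ and $LH_{z,\rho}\ge-C\rho^3$ on $X$;
\item[(ii)] $D^2H_{z,\rho}\le I$ on $B(0,d_0/2)$;
\item[(iii)] $H_{z,\rho}\ge-\rho^3(\rho^2+r^2)^{-1/2}$ on $X\setminus B(z,r)$;
\item[(iv)] if $|y|+\rho\le d_0/4$ and $|\xi|\le\rho/3$, then $DH_{z,\rho}(y)=\xi$ for some $z$ with $|z-y|\le\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
With $w=x-z$ and $s=(\rho^2+|w|^2)^{1/2}$, we have $D(-1/s)=s^{-3}w$ and $D^2(-1/s)=s^{-3}I-3s^{-5}w\otimes w$. This gives (ii), as well as
\[
s^3L(-1/s)\ge\frac{19N}{20}-\frac{63}{20}-\frac12>0\,.
\]
Where $\zeta\ne1$, we have $s\ge d_0/4$, so that $LH_{z,\rho}=O(\rho^3)$. This proves (i), and (iii) is clear. Finally, $\rho^3|w|s^{-3}$ equals $0$ at $w=0$ and $2^{-3/2}\rho>\rho/3$ at $|w|=\rho$, whence (iv).
\end{proof}

The last ingredient is a classical fact of potential theory.

\begin{lemma}\label{ell}
Let $Q$ be a positive definite symmetric matrix and $q(y)=\frac12Qy\cdot y$. There are a solid ellipsoid $E$ centered at the origin, of any prescribed volume, and $c_*>0$ such that
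\[
(\tr Q)\,\mathcal N*\one_E\ge c_*-q\quad\text{in }\R^N\,,\quad\text{with equality in }E\,.
\]
\end{lemma}

An ellipsoid for which equality holds in $E$ is constructed in \cite[(5.4)]{DF}; see also \cite{EW}. Its volume is adjusted by a dilation. The inequality follows from Dirichlet's formula: if $E$ has semi-axes $e_i$, then
\[
\mathcal N*\one_E(y)=\frac{e_1\cdots e_N}{4}\int_0^\infty\Big(1-\sum_i\frac{y_i^2}{e_i^2+s}\Big)_+\prod_i(e_i^2+s)^{-1/2}\,\mathrm ds\,,
\]
and the positive part is inactive for $y\in E$.

\section{Global Existence and Boundedness}\label{sec3}

Let $u^{in}\in\mathcal U$. Equation \eqref{cp} is a quasilinear parabolic equation for $\log u$, so it has a unique smooth solution on a maximal interval $[0,t_{\max})$. Since $\frac{\mathrm d}{\mathrm dt}\int_Xu\dm=\lambda(\int_Xu\dm-1)$, we have $u(t)\in\mathcal U$ and $\int_XuS\dm=\lambda$. In this section, constants depend only on $\eta$ and $u^{in}$, unless stated otherwise.

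\subsection{Time-dependent bounds}

We begin with two estimates. On finite time intervals they are contained in \cite{CZ}, but we need the second one in a form that does not involve time.

\begin{lemma}\label{low}
Let $K=\max\{0,-\min S(\omega(0))\}$. Then
\begin{equation}\label{ab0}
S\ge-K\quad\text{and}\quad\partial_t\log u\le\lambda+K\,.
\end{equation}
Moreover, if $\|u(t)\|_\infty\le M$ at some time $t$, then $\log u(t)\ge-C(M)$.
\end{lemma}

\begin{proof}
Differentiating $uS=S_\eta-L\log u$ and using $\partial_t\log u=\lambda-S$, we find
\[
\partial_tS=u^{-1}LS+S(S-\lambda)\,.
\]
As $\min S(\omega(0))\le\lambda$, we have $K(K+\lambda)\ge0$. Thus $-K$ is a subsolution, and \eqref{ab0} follows.

Next, let $h=\log u(t)$ and $\bar h=\int_Xh\dm$. Then $-Lh=uS-S_\eta\ge-KM-\|S_\eta\|_\infty$. By \eqref{green} and \eqref{inv}, $h-\bar h+C_1\ge0$ for some $C_1=C_1(M)\ge0$. This non-negative function has integral $C_1$, and the set $\{u\ge1/2\}$ has measure at least $1/(2M)$. Hence $-\log2-\bar h\le2MC_1$, and so $h\ge-\log2-(2M+1)C_1$.
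\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
If $t_{\max}<\infty$, Lemma~\ref{low} bounds $\log u$ on $[0,t_{\max})\times X$, first from above and then from below. Lemma~\ref{reg}, applied in finitely many charts, bounds all its derivatives. The solution can then be continued past $t_{\max}$, a contradiction.

Let now $\lambda\le0$, and let $u_\infty\in\mathcal U$ be the unique stationary solution \cite{ACS}. The function $z=\log(u/u_\infty)$ solves $\partial_tz=u^{-1}Lz+\lambda(1-e^{-z})$, so $\|z\|_\infty$ is non-increasing. By Lemma~\ref{reg}, $z$ is bounded in every $C^k(X)$. By \eqref{ibp},
\[
\frac{\mathrm d}{\mathrm dt}\int_Xu_\infty(ze^z-e^z+1)\dm=\int_Xz\big(Lz+\lambda(u-u_\infty)\big)\dm\le-\int_X|\nabla z|^2\dm\,.
\]
The integral on the left is comparable to $\|z\|_2^2$. Also, $z$ has mean zero for the weight $u_\infty(e^z-1)/z$, which lies between two positive constants. Poincar\'e's inequality therefore gives exponential decay of $\|z\|_2$, and we conclude by interpolation.
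\end{proof}

\subsection{Time-independent bounds}

From now on, $\lambda>0$.

\begin{proof}[Proof of Theorem~\ref{TH2}]
We have $\partial_t(\log u-\kappa)\le u^{-1}L(\log u-\kappa)+\lambda$. The maximum principle gives the first bound in \eqref{growth}.

Let $v=\G u\ge0$. Applying $\G$ to \eqref{cp} and using \eqref{inv}, we obtain
\[
\partial_tv+\log u=\lambda v+\kappa+\int_X\log u\dm\,.
\]
The last term is non-positive by Jensen's inequality. We integrate over $(t-1,t)$ and use \eqref{ab0} to get
\[
\log u(t)\le(1+\lambda)\sup_{s\in[t-1,t]}\|v(s)\|_\infty+C\,,\qquad t\ge1\,.
\]
Set $M(t)=1+\sup_{s\le t}\log\|u(s)\|_\infty$ and $\bar V(t)=\sup_{s\le t}V(s)$; both are at least $1$. By \eqref{G2} with $\rho^2=1/(4\|u\|_\infty)$,
\[
M(t)\le C+CM(t)^{1-1/n}\,\bar V(t)^{1/n}\,,
\]
the range $t\le1$ being covered by the first bound in \eqref{growth}. Young's inequality yields $M\le C\bar V$, which is the second bound.

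If $V$ is bounded, then so is $u$, and Lemmas~\ref{low} and~\ref{reg} bound $\log u$ in every $C^k(X)$. If $\eta$ is balanced, $L$ is symmetric and, as observed in \cite{CZ},
\[
\frac{\mathrm d}{\mathrm dt}\int_X\Big(\frac12|\nabla\log u|^2+S_\eta\log u\Big)\dm=-\int_Xu(S-\lambda)^2\dm\,.
\]
The functional on the left is bounded along the flow. Hence $S\to\lambda$ in $L^2$ along a sequence of times, and a subsequence converges smoothly.
\end{proof}

The volume does stay bounded when $\lambda$ and the data are small.

\begin{proposition}\label{small}
There are $c_1,\lambda_1>0$, depending only on $n$ and on upper bounds for the Sobolev constant of $\eta$ and for $\|S_\eta\|_\infty$, with the following property. If $0<\lambda\le\lambda_1$ and $\|u^{in}\|_n<c_1/\lambda$, then $V$ is bounded.
\end{proposition}

\begin{proof}
By \eqref{ibp},
\[
\frac1nV'=-\frac4{n-1}\int_X\big|\nabla u^{(n-1)/2}\big|^2\dm-\int_XS_\eta u^{n-1}\dm+\lambda V\,.
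\]
Since $\|u\|_1=1$, H\"older's inequality gives $\int_Xu^{n-1}\dm\le V^{(n-2)/(n-1)}$. By the inequalities of Sobolev and Young, $V'\le-c_0V^{1-1/n}+C_0+n\lambda V$. With $c_1=c_0/(2n)$ and $\lambda$ small, the right-hand side is negative at $V=(c_1/\lambda)^n$. So $V$ cannot reach this value.
\end{proof}

For example, take the product of $\mathbb{CP}^1$, a curve of genus two and a flat torus of dimension $n-2$, with metrics of constant curvature on the factors. Varying the areas of the two curves gives a compact family of K\"ahler metrics of volume one along which $\lambda$ tends to $0^+$. For small $\lambda$, an $L^n$-neighborhood of $u^{in}=1$ in $\mathcal U$ does not meet $\mathcal C$.

\section{Collapse in Infinite Time}\label{sec4}

After dividing $L$ and $S_\eta$ by $\lambda$ and multiplying time by $\lambda$, we may assume that $\lambda=1$. The objects of Section~\ref{sec2} now refer to the new operator $L$.

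\subsection{The potential and three comparison estimates}

Let $U_0$ be a smooth positive function, $T=\int_XU_0\dm$, and let $u$ be the solution of \eqref{cp} with $u^{in}=U_0/T$. We set
\begin{equation}\label{chv}
T-\tau=Te^{-t}\,,\qquad U(\tau)=(T-\tau)\,u(t)\,,\qquad\tau\in[0,T)\,.
\end{equation}
Then $\partial_\tau U=L(\log U-\kappa)-1$ and $\int_XU(\tau)\dm=T-\tau$. Define the potential $\psi$ by
\begin{equation}\label{psi}
\partial_\tau\psi=\log U-\kappa\,,\qquad\psi(0)=\psi_0=-\G U_0\,.
\end{equation}
It satisfies
\begin{equation}\label{Upsi}
U=T-\tau+L\psi\,,
\end{equation}
because both sides agree at $\tau=0$ and have the same time derivative. For $\sigma\in(0,T)$, we also set
\[
Y_\sigma=\psi+(\sigma-\tau)\,\partial_\tau\psi\,.
\]
In the next lemma, (i) is an Aronson--B\'enilan estimate \cite{AB}, and (iii) adapts an estimate of \cite{TZ} for the K\"ahler--Ricci flow.

\begin{lemma}\label{comp}
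The following statements hold.
\begin{itemize}
\item[(i)] $\max_X\partial_\tau\psi$ is non-increasing, and $\partial_\tau^2\psi=\partial_\tau\log U\le1/\tau$.
\end{itemize}
Let further $0\le\tau'<\sigma<T$, and let $\Theta\in C^2(X)$ satisfy $T-\sigma+L\Theta\ge\varepsilon>0$.
\begin{itemize}
\item[(ii)] If $\psi(\tau')\ge\Theta$, then $\psi(\tau)\ge\Theta-(\tau-\tau')(|\log\varepsilon|+\|\kappa\|_\infty)$ for $\tau\in[\tau',\sigma]$.
\item[(iii)] The function $\tau\mapsto\tau+\min_X(Y_\sigma(\tau)-\Theta)$ is non-decreasing on $[\tau',\sigma]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=\partial_\tau-U^{-1}L$. From \eqref{psi} and \eqref{Upsi},
\[
P\psi=\partial_\tau\psi-1+\frac{T-\tau}U\,,\qquad P(\partial_\tau\psi)=-\frac1U\,,\qquad P(\partial_\tau^2\psi)=-(\partial_\tau^2\psi)^2\,.
\]
The last two identities give (i). The first two give
\[
P(Y_\sigma+\tau-\Theta)=\frac{T-\sigma+L\Theta}U>0\,,
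\]
whence (iii). At a spatial minimum of $\psi(\tau)-\Theta$, we have $U\ge T-\tau+L\Theta\ge\varepsilon$. So $\partial_\tau\psi\ge\log\varepsilon-\|\kappa\|_\infty$ there, which proves (ii).
\end{proof}

\subsection{Persistence of a non-degenerate minimum}\label{sec42}

Here is the criterion from which Theorem~\ref{TH3} will follow.

\begin{proposition}\label{crit}
Fix a normalized chart and $a\in(0,1/2]$. There is $T_0>0$ with the following property. Assume that $T\le T_0$, set $R=\sqrt T\,|\log T|$, and assume that, for some $x_0\in B(0,d_0/8)$,
\begin{itemize}
\item[(A1)] $e^{-1/T}\le U_0\le1/a$ on $X$, and $|D^j\log U_0|\le R^{-j}$ on $B(x_0,R)$ for $j=1,2,3$;
\item[(A2)] $D\psi_0(x_0)=0$, and $2aI\le D^2\psi_0\le(2a)^{-1}I$ on $B(x_0,R)$;
\item[(A3)] $\psi_0\ge\psi_0(x_0)+aR^2$ on $X\setminus B(x_0,R)$.
\end{itemize}
Then $u$ collapses on an ellipsoid.
\end{proposition}

The proof occupies this subsection and the next. In the present one, $C$ depends only on $L$, $\kappa$, the chart and $a$; it depends neither on $T$ nor on the index $k$ below. By (A1) and Lemma~\ref{comp}(i),
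\begin{equation}\label{up}
\partial_\tau\psi\le C\quad\text{and}\quad U\le C\quad\text{in }[0,T)\times X\,.
\end{equation}

Set $\theta=a^2/120$ and $\vartheta=\theta^{5/2}$. We define radii $r_k$ and times $\tau_k=T-\delta_k$ by
\[
r_k=\theta^kR\quad(k\ge0)\,,\qquad\delta_0=T\,,\qquad\delta_k=\vartheta^{k-1}(T-T^3)\quad(k\ge1)\,.
\]
Thus $\tau_0=0$ and $\tau_1=T^3$. This short first step accounts for the very weak lower bound on $U_0$ in (A1). We also set $\sigma_0=2T^3$ and $\sigma_k=\tau_{k+2}$ for $k\ge1$. For small $T$,
\begin{equation}\label{hor}
T-\sigma_k\ge\vartheta^2\delta_k\,,\qquad\sigma_k-\tau_k\le C(\sigma_k-\tau_{k+1})\,.
\end{equation}
Since $\delta_k$ is comparable to $\theta^{5k/2}T$, we also have
\begin{equation}\label{sum}
\sum_{k\ge0}\Big(\frac{\delta_k|\log\delta_k|}{r_k^2}+\frac{r_k^3}{\delta_k}\Big)\le\frac C{|\log T|}\,.
\end{equation}
All smallness requirements on $T$ below are met through \eqref{sum}, uniformly in $k$. We write $\psi_k=\psi(\tau_k)$.

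\begin{lemma}\label{ind}
If $T_0$ is small enough, there are points $x_k$, $k\ge1$, such that, with $B_k=B(x_k,r_k)$ and $m_k=\psi_k(x_k)$, for all $k\ge0$,
\begin{align}
&D\psi_k(x_k)=0\,,\qquad aI\le D^2\psi_k\le a^{-1}I\quad\text{on }B_k\,,\label{H1}\\
&\psi_k\ge m_k+\frac a{20}r_k^2\quad\text{on }X\setminus B_k\,,\label{H2}\\
&|x_{k+1}-x_k|\le C\delta_k/r_k\le r_{k+1}/2\,,\label{H3}\\
&|D^j\partial_\tau\psi|\le Cr_k^{-j}\quad\text{on }[0,\tau_{k+1}]\times B(x_k,2r_{k+1})\,,\quad j=0,1,2\,.\label{H4}
\end{align}
\end{lemma}

\begin{proof}
For $k=0$, \eqref{H1} and \eqref{H2} follow from (A2) and (A3). Suppose that they hold up to the index $k$, and that \eqref{H3} and \eqref{H4} hold for all smaller indices. Then
\begin{equation}\label{nest}
B(x_k,4r_{k+1})\subset B_k\subset B(x_i,2r_{i+1})\subset B_0\subset B(0,d_0/4)\,,\qquad i<k\,.
\end{equation}
Set $\rho=r_k/5$ and $Y=Y_{\sigma_k}$. Every barrier $\Theta$ used below is the sum of a constant and of a function $aH_{z,\rho'}$ with $\rho'\le\rho$. By Lemma~\ref{bar}(i), \eqref{hor} and \eqref{sum}, it satisfies
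\[
T-\sigma_k+L\Theta\ge\vartheta^2\delta_k-Cr_k^3\ge\vartheta^2\delta_k/2\,.
\]
So Lemma~\ref{comp} applies to it on $[\tau_k,\sigma_k]$.

\smallskip
\noindent\emph{Step 1: a barrier centered at $x_k$.}
Let $\Theta_k=m_k+a(\rho^2+H_{x_k,\rho})$. On $B_k$, the function $\psi_k-\Theta_k$ is convex and vanishes at $x_k$ together with its gradient. Outside $B_k$, we have $\Theta_k\le m_k+ar_k^2/25\le\psi_k$ by \eqref{H2}. Hence $\Theta_k\le\psi_k$ on $X$, and Lemma~\ref{comp}(ii) gives
\begin{equation}\label{s1}
\psi(\tau)\ge\Theta_k-C\delta_k|\log\delta_k|\,,\qquad\tau\in[\tau_k,\sigma_k]\,.
\end{equation}
We claim that also
\begin{equation}\label{s2}
Y(\tau_k)\ge\Theta_k-C\delta_k|\log\delta_k|\,.
\end{equation}
For $k=0$, (A1) gives $Y(0)\ge\psi_0-CT^2$. For $k\ge1$, Lemma~\ref{comp}(i) gives
\[
\psi(\sigma_k)\le Y(\tau_k)+\delta_k\log(\sigma_k/\tau_k)\,.
\]
As $\log(\sigma_k/\tau_k)\le2|\log T|\le2|\log\delta_k|$, the claim follows from \eqref{s1}. By Lemma~\ref{bar}(iii), $\Theta_k\ge m_k+\frac45a\rho^2$ outside $B_k$. We thus deduce from \eqref{s2} and \eqref{sum} that
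\begin{equation}\label{s3}
Y(\tau_k)\ge m_k+\frac12a\rho^2\quad\text{on }X\setminus B_k\,.
\end{equation}

\smallskip
\noindent\emph{Step 2: a lower bound for $U$.}
Let $y\in B(x_k,4r_{k+1})$. By \eqref{H1} and the choice of $\theta$,
\[
|D\psi_k(y)|\le\frac{4\theta r_k}a=\frac{a\rho}6\,,\qquad\psi_k(y)\le m_k+\frac{8\theta^2r_k^2}a\le m_k+\frac{a\rho^2}4\,.
\]
By Lemma~\ref{bar}(iv), we can choose $z\in B_k$ so that
\[
\Theta^y=\psi_k(y)+a\big(H_{z,\rho/2}-H_{z,\rho/2}(y)\big)
\]
has the same value and the same gradient as $\psi_k$ at $y$. By convexity, $\Theta^y\le\psi_k$ on $B_k$. Moreover, $\Theta^y\le m_k+a\rho^2/2$ on $X$.

On $B_k$, \eqref{Upsi} and \eqref{H1} give $U(\tau_k)\ge\frac{19}{20}Na-Cr_k\ge a$. So $Y(\tau_k)\ge\psi_k-C(\sigma_k-\tau_k)$ there. Combining this with \eqref{s3}, we obtain
\[
Y(\tau_k)-\Theta^y\ge-C(\sigma_k-\tau_k)\quad\text{on all of }X\,.
\]
We apply Lemma~\ref{comp}(iii) and evaluate at $y$. For $\tau\in[\tau_k,\tau_{k+1}]$, this yields
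\[
(\sigma_k-\tau)\,\partial_\tau\psi(\tau,y)\ge\psi_k(y)-\psi(\tau,y)-C(\sigma_k-\tau_k)\ge-C(\sigma_k-\tau_k)\,,
\]
where the second inequality uses \eqref{up}. By \eqref{hor}, $\partial_\tau\psi(\tau,y)\ge-C$. This constant comes from \eqref{H1} and \eqref{H2} alone, so it is the same at every step. Using the earlier steps, \eqref{nest} and \eqref{up}, we conclude that
\[
|\log U|\le C\quad\text{on }[0,\tau_{k+1}]\times B(x_k,4r_{k+1})\,.
\]

\smallskip
\noindent\emph{Step 3: derivative estimates.}
The function $h(s,y)=\log U(r_{k+1}^2s,x_k+r_{k+1}y)$ solves
\[
\partial_sh=e^{-h}\big(g^{ij}\partial_{ij}h+r_{k+1}b^i\partial_ih-r_{k+1}^2S_\eta\big)
\]
for $|y|<4$, with coefficients evaluated at $x_k+r_{k+1}y$. It is bounded by Step~2, and $h(0)$ is bounded in $C^3$ by (A1). Lemma~\ref{reg} gives \eqref{H4} at the index $k$. Integrating in time, we get, for $\tau\in[\tau_k,\tau_{k+1}]$,
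\begin{equation}\label{inc}
|D^j(\psi(\tau)-\psi_k)|\le C\delta_kr_k^{-j}\quad\text{on }B(x_k,2r_{k+1})\,,\qquad j=0,1,2\,.
\end{equation}

\smallskip
\noindent\emph{Step 4: the next minimum.}
We add the estimates \eqref{inc} for all indices up to $k$. By \eqref{nest} and \eqref{sum}, $|D^2\psi_{k+1}-D^2\psi_0|\le a$ on $B(x_k,2r_{k+1})$. With (A2), this gives $aI\le D^2\psi_{k+1}\le a^{-1}I$ on that ball. Furthermore, $|D\psi_{k+1}(x_k)|\le C\delta_k/r_k$, which is much smaller than $ar_{k+1}$. Hence $\psi_{k+1}$ has a critical point $x_{k+1}$ satisfying \eqref{H3}, and \eqref{H1} holds at the index $k+1$. Also, $m_{k+1}\le\psi_{k+1}(x_k)\le m_k+C\delta_k$.

Finally, $X\setminus B_{k+1}\subset X\setminus B(x_k,r_{k+1}/2)$. We use Lemma~\ref{bar}(iii) and the inequality $1-(1+s)^{-1/2}\ge s/4$ for $s\in[0,1]$. They show that $\Theta_k\ge m_k+ar_{k+1}^2/16$ on this set. By \eqref{s1} and \eqref{sum},
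\[
\psi_{k+1}\ge m_{k+1}+\frac a{16}r_{k+1}^2-C\delta_k|\log\delta_k|\ge m_{k+1}+\frac a{20}r_{k+1}^2\quad\text{on }X\setminus B_{k+1}\,.
\]
This is \eqref{H2} at the index $k+1$, and the induction is complete.
\end{proof}

\subsection{The asymptotic profile}

The solution is now fixed, and constants may depend on it. In particular, $\delta_k$ is comparable to $r_k^{5/2}$.

By \eqref{H3}, $x_k$ converges to a point $x_*$, which lies in all the balls $B(x_k,2r_{k+1})$, and $|x_k-x_*|\le C\delta_k/r_k$. By \eqref{H4}, there is $m_*\in\R$ such that
\begin{equation}\label{mstar}
|\psi(\tau,x_*)-m_*|\le C(T-\tau)\,.
\end{equation}
By \eqref{H1}, it follows that $|m_k-m_*|\le C\delta_k$. By \eqref{inc}, $D\psi(\tau,x_*)\to0$, and $D^2\psi(\tau,x_*)$ converges to a positive definite matrix $Q$ as $\tau\to T$. Moreover,
\[
\sup_{B_k}|D^2\psi_k-Q|\longrightarrow0\quad\text{as }k\to\infty\,.
\]
Indeed, for $i<k$, we have $|D^2\psi_k-D^2\psi_i|\le C\sum_{j\ge i}\delta_jr_j^{-2}$ on $B_k$, and the oscillation of $D^2\psi_i$ on $B_k$ tends to zero when $i$ is fixed.

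We make an affine change of coordinates to obtain a normalized chart at $x_*$, and we keep the notation $Q$ for the limiting Hessian. Set $q(x)=\frac12Qx\cdot x$ and $U_*=\tr Q>0$. The above facts, together with \eqref{Upsi}, \eqref{H1} and \eqref{H2}, give $U(\tau,x_*)\to U_*$ and, for some $c>0$,
\begin{align}
&\psi_k\ge m_*+c\min\{d(\cdot,x_*)^2,r_k^2\}-C\delta_k\quad\text{on }X\,,\label{P1}\\
&\psi_k(x)=m_*+q(x)+o(1)|x|^2+O(\delta_k)\,,\quad U(\tau_k,x)=U_*+o(1)\quad\text{for }|x|\le cr_k\,,\label{P2}
\end{align}
uniformly as $k\to\infty$.

Write $\mathrm d\mu=J\,\mathrm dx$ in the chart. Let $E$ and $c_*$ be given by Lemma~\ref{ell}, with the volume of $E$ fixed by
\begin{equation}\label{vol}
U_*J(0)|E|=1\,.
\end{equation}
We set $\delta=T-\tau$ and $\ell=\delta^{1/N}$.

\begin{lemma}\label{prof}
As $\tau\to T$, $\|U(\tau)-U_*\one_{\ell E}\|_1=o(\delta)$.
\end{lemma}

\begin{proof}
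Choose $k=k(\tau)$ with $r_{k+1}<\ell^{9/10}\le r_k$. Then $\delta_k$ is comparable to $\ell^{9/4}$. Hence, for $\tau$ close to $T$,
\begin{equation}\label{scal}
\tau_k<\tau\,,\qquad\ell=o(r_k)\,,\qquad\delta_k|\log\delta|=o(\ell^2)\,.
\end{equation}
We first show that
\begin{equation}\label{conv}
\Psi_\tau(y)=\ell^{-2}\big(\psi(\tau,\ell y)-m_*\big)\longrightarrow q(y)\quad\text{uniformly on }E\,.
\end{equation}
The bound $\Psi_\tau\le q+o(1)$ follows from $\psi(\tau)\le\psi_k+C\delta_k$, \eqref{P2} and \eqref{scal}.

For the lower bound, fix $\varepsilon>0$. Choose a smooth $f$, compactly supported in the interior of $E$, with $0\le f\le U_*$ and $\mathcal N*f\ge U_*\,\mathcal N*\one_E-\varepsilon$ on $\R^N$. Set $f_\ell(x)=f(x/\ell)$ and
\[
\Theta=m_*+\ell^2(c_*-2\varepsilon)-\G f_\ell\,.
\]
By \eqref{vol}, there is $\varepsilon'>0$ such that $\int_Xf_\ell\dm\le(1-\varepsilon')\delta$ for small $\ell$. So $\delta+L\Theta\ge\varepsilon'\delta$ by \eqref{inv}. By Lemma~\ref{resc},
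\[
\ell^{-2}\big(\Theta(\ell y)-m_*\big)\longrightarrow c_*-2\varepsilon-\mathcal N*f(y)
\]
locally uniformly. By Lemma~\ref{ell}, this limit is at most $q-\varepsilon$ on $\R^N$, and at least $q-2\varepsilon$ on $E$.

We check that $\Theta\le\psi_k$ on $X$ for $\tau$ close to $T$. Since $\Theta\le m_*+c_*\ell^2$, \eqref{P1} and \eqref{scal} give this outside $B(0,M\ell)$, for a large fixed $M$. Inside $B(0,M\ell)$, it follows from \eqref{P2} and the upper bound on the limit. Lemma~\ref{comp}(ii) on $[\tau_k,\tau]$ and \eqref{scal} now yield $\psi(\tau)\ge\Theta-o(\ell^2)$. Hence $\Psi_\tau\ge q-2\varepsilon-o(1)$ on $E$, and \eqref{conv} is proved.

By \eqref{Upsi},
\[
U(\tau,\ell y)=\delta+g^{ij}(\ell y)\partial_{ij}\Psi_\tau+\ell b^i(\ell y)\partial_i\Psi_\tau\,.
\]
So $U(\tau,\ell y)\to\Delta q=U_*$ in the sense of distributions in the interior of $E$. On the other hand, Lemma~\ref{comp}(i) and \eqref{P2} give
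\[
0<U(\tau)\le\frac\tau{\tau_k}U(\tau_k)=U_*+o(1)\quad\text{on }\ell E\,.
\]
Because of this one-sided bound, the convergence holds in $L^1(E)$. By \eqref{vol}, the mass of $U(\tau)$ in $\ell E$ is then $\delta+o(\delta)$. The total mass is $\delta$, so the mass outside $\ell E$ is $o(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
Recall that $u=U/\delta$ and $\delta=Te^{-t}$. With $\alpha=U_*/T$ and the ellipsoid $T^{1/N}E$, \eqref{col1} is the limit $U(\tau,x_*)\to U_*$, and \eqref{col2} is Lemma~\ref{prof}. As $U$ is bounded, the same lemma and \eqref{vol} give $\int_XU^n\dm=U_*^{n-1}\delta+o(\delta)$, which is \eqref{col3}.

It remains to prove \eqref{col4}. By \eqref{inv} and \eqref{Upsi}, $\psi+\G U$ is constant in space. By \eqref{G1}, \eqref{up} and Lemma~\ref{prof},
\[
\G U=U_*\,\G\one_{\ell E}+o(\ell^2)\quad\text{uniformly on }X\,.
\]
By Lemmas~\ref{resc} and~\ref{ell}, the right-hand side equals $(c_*+o(1))\ell^2$ at $x_*$, and it is $o(\ell^2)$ on compact subsets of $X\setminus\{x_*\}$. With \eqref{mstar}, we obtain on such sets
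\[
\psi(T-\delta,x)=m_*+(c_*+o(1))\,\delta^{1/n}\,.
\]
Since $\partial_\tau^2\psi\le C$ near $T$, this expansion can be differentiated. Precisely, for $\varepsilon\in(0,1)$,
\[
\frac{\psi(\tau+\varepsilon\delta)-\psi(\tau)}{\varepsilon\delta}-C\delta\le\partial_\tau\psi(\tau)\le\frac{\psi(\tau)-\psi(\tau-\varepsilon\delta)}{\varepsilon\delta}+C\delta\,.
\]
Letting $\delta\to0$ and then $\varepsilon\to0$, we find $\partial_\tau\psi\sim-(c_*/n)\delta^{1/n-1}$. As $\log u=\partial_\tau\psi+\kappa-\log\delta$, \eqref{col4} holds with $\beta=c_*T^{1/n-1}/n$.
\end{proof}

\subsection{Admissible initial conditions}

We finally check the criterion for data that look like a Gaussian at a small scale.

\begin{lemma}\label{data}
Fix a normalized chart at $p\in X$. Let $(U^\ell)$ be smooth positive functions on $X$ satisfying \eqref{tail}, and set $T_\ell=\int_XU^\ell\dm$. Assume that, as $\ell\to0$,
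\begin{itemize}
\item $U^\ell(\ell y)\to F(y)=F(0)e^{-By\cdot y}$ in $C^3_{\rm loc}(\R^N)$, with $F(0)>0$ and $B$ positive definite;
\item $T_\ell|\log T_\ell|^2=o(\ell^2)$ and $T_\ell\min_X\log U^\ell\to0$.
\end{itemize}
Then $U^\ell/T_\ell\in\mathcal C$ for all small $\ell$.
\end{lemma}

\begin{proof}
Take $U_0=U^\ell$. Then $T=T_\ell\to0$ by \eqref{tail}, and $R=o(\ell)$. Condition (A1) therefore holds at any point $x_0=o(\ell)$, for a fixed small $a$ and all small $\ell$.

We have $\mathcal N*F=\int_0^\infty e^{s\Delta}F\,\mathrm ds$, and each $e^{s\Delta}F$ is a centered Gaussian. So $\mathcal N*F$ is positive, vanishes at infinity, and attains its maximum only at $0$, where its Hessian is negative definite. By Lemma~\ref{resc}, $\ell^{-2}\psi_0(\ell y)\to-\mathcal N*F$ in $C^2_{\rm loc}$, and \eqref{decay} controls $\psi_0$ far from $p$. Hence there are $a,\gamma>0$, independent of $\ell$, such that for small $\ell$:
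\begin{itemize}
\item $\psi_0$ attains its minimum at a point $x_0=o(\ell)$;
\item $2aI\le D^2\psi_0\le(2a)^{-1}I$ on $B(0,\gamma\ell)$;
\item $\psi_0\ge\psi_0(x_0)+a\ell^2$ outside $B(0,\gamma\ell)$.
\end{itemize}
Since $R=o(\ell)$, (A2) and (A3) follow. By Proposition~\ref{crit}, the solution collapses on an ellipsoid for all small $\ell$. The argument applies equally along any sequence $\ell_j\to0$.

Suppose now that $U^{\ell_j}/T_{\ell_j}\notin\mathcal C$ along such a sequence. Then there are $u_j\in\mathcal U$, arbitrarily close to $U^{\ell_j}/T_{\ell_j}$ in $C^3$, whose solutions do not collapse on an ellipsoid. We choose them so close that the functions $T_{\ell_j}u_j$ still satisfy the assumptions of the lemma. This contradicts what we have just proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH3}]
(a) Let $\bar u\in\mathcal U$ and $p\in[1,n)$. Pick $\nu\in(2,N/p)$ and any normalized chart. Define
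\[
F_\ell(x)=\zeta(x)e^{-|x|^2/\ell^2}\,,\qquad U^\ell=F_\ell+\Big(\ell^\nu-\int_XF_\ell\dm\Big)\bar u\,.
\]
Then $T_\ell=\ell^\nu$. Since $2<\nu<N$, the coefficient of $\bar u$ is equivalent to $\ell^\nu=o(\ell^2)$, and Lemma~\ref{data} applies. Moreover, $\|U^\ell/T_\ell-\bar u\|_p\le C\ell^{N/p-\nu}\to0$.

(b) Take a normalized chart at the maximum point $\bar x$ of $\phi$, and set $\ell=A^{-1/2}$ and $U^\ell=e^{A(\phi-\phi(\bar x))}\bar u$. Since $\phi\le\phi(\bar x)-c\,d(\cdot,\bar x)^2$ on $X$, \eqref{tail} holds. In addition,
\[
U^\ell(\ell y)\longrightarrow\bar u(\bar x)\exp\Big(\frac12D^2\phi(\bar x)y\cdot y\Big)\quad\text{in }C^3_{\rm loc}\,.
\]
Finally, $T_\ell$ is comparable to $\ell^N$, and $|\log U^\ell|\le C\ell^{-2}$. As $N\ge4$, Lemma~\ref{data} applies again.
\end{proof}

\end{document}
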